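\documentclass[10pt,a4paper,onecolumn]{IEEEtran}

\usepackage{amsfonts,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\field}{{\mathbb{F}}}
\newcommand{\Norm}{{\mathrm{N}}}
\newcommand{\Set}{{\mathcal{S}}}
\newcommand{\Plane}{{\mathcal{P}}}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\begin{document}

\title{Order-Optimal Cube-Free Sets in Binary Spaces\\with Applications to Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
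\maketitle

\begin{abstract}
A subset of~$\field_2^n$ is called cube-free if it contains no affine subspace of dimension three. A counting argument shows that such a set has $O(2^{3n/4})$ elements. The question whether this bound is tight is the counterpart, for binary spaces, of the box problem of Erd\H{o}s. In this paper the question is answered in the affirmative: for every~$n$, the space~$\field_2^n$ is partitioned explicitly into cube-free sets of size~$2^{\floor{3n/4}}$. The sets are graphs of the norm of a cubic field extension, and their analysis resembles the method by which Roth, Raviv, and Tamo constructed Sidon spaces.

It follows that the largest simple binary matroids of rank at most~$n$ with no $\mathrm{AG}(3,2)$ restriction have $\Theta(2^{3n/4})$ elements. In addition, the multicolor Ramsey number of the affine cube is determined up to an additive constant, and the least number of outputs of a vectorial Boolean function that is affine on no cube is determined to within one.
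\end{abstract}

\begin{IEEEkeywords}
Affine cubes, Sidon spaces, Sidon sets, Binary matroids, Vectorial Boolean functions.
\end{IEEEkeywords}

\section{Introduction}\label{section:introduction}

A \emph{$d$-flat} in a vector space over~$\field_2$ is a coset of a $d$-dimensional subspace. A $2$-flat is the same as four distinct elements that sum to zero, and hence the sets that contain no $2$-flat are the binary \emph{Sidon sets}. The largest Sidon sets in~$\field_2^n$ have long been known to be of size~$\Theta(2^{n/2})$~\cite{Lindstrom}. This paper concerns the next dimension.

\begin{definition}\label{definition:cubeFree}
A $3$-flat is called a \emph{cube}, and a set is \emph{cube-free} if it contains no cube. The largest size of a cube-free subset of~$\field_2^n$ is denoted by~$C(n)$.
\end{definition}

Bonin and Qin~\cite{BoninQin} showed that a subset of~$\field_2^n$ with no $d$-flat has $O(2^{(1-2^{1-d})n})$ elements, by an argument of the same type as Szemer\'{e}di's cube lemma~\cite{Szemeredi}. The problem of excluding an affine geometry is the degenerate case of the geometric Erd\H{o}s--Stone theorem of Geelen and Nelson~\cite{GeelenNelson}, and it is also related to vector space Ramsey numbers~\cite{FredericksonYepremyan}. We use the following explicit form of the bound for~$d=3$, whose standard proof is given in the Appendix.

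\begin{proposition}\label{proposition:upper}
For every positive integer~$n$,
\[
C(n)\bigl(C(n)-1\bigr)<2^{3n/2+1}+2^n .
\]
In particular, $C(n)\le(\sqrt{2}+o(1))\cdot 2^{3n/4}$.
\end{proposition}

\begin{problem}\label{problem:main}
Determine the order of growth of~$C(n)$. In particular, can the exponent~$3/4$ be attained?
\end{problem}

Choosing a random set and deleting one point from each of its cubes gives $C(n)=\Omega(2^{4n/7})$, and we are not aware of a better published bound. A similar gap occurs in two closely related problems. The \emph{box problem} of Erd\H{o}s~\cite{Erdos} asks for the largest number of edges in a $3$-uniform hypergraph on~$\nu$ vertices with no copy of~$K_{2,2,2}$. The upper bound is $O(\nu^{2+3/4})$, whereas the construction of Katz, Krop, and Maggioni~\cite{KKM} has $\Omega(\nu^{2+2/3})$ edges (see also~\cite{CPZ}). For sets of integers with no three-dimensional Hilbert cube, the upper bound has exponent~$3/4$~\cite{GundersonRodl} and the construction of Cilleruelo and Tesoro~\cite{CillerueloTesoro} has exponent~$2/3$. Our main result closes the gap for binary spaces, thereby solving Problem~\ref{problem:main}.

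\begin{theorem}\label{theorem:main}
For every positive integer~$n$, the space~$\field_2^n$ can be partitioned into $2^{\ceil{n/4}}$ cube-free sets, each of size~$2^{\floor{3n/4}}$. Consequently,
\[
2^{\floor{3n/4}}\le C(n)\le(\sqrt{2}+o(1))\cdot 2^{3n/4}.
\]
\end{theorem}

Our method has some features in common with the construction of \emph{Sidon spaces} by Roth, Raviv, and Tamo~\cite[Sec.~III]{RRT}. Their spaces consist of the elements~$u+u^q\gamma$, where~$u$ ranges over an intermediate field, and the proof regards these elements as linear polynomials in~$\gamma$. Since~$u$ is paired with its Frobenius image, comparing coefficients yields linearized equations. In their optimal construction, the minimal polynomial of~$\gamma$ makes one such equation invertible, and the only ambiguity that remains is by scalars from the base field.

We work over the base field~$\field_2$, with a cubic element~$\gamma$ over~$\field_{2^k}$. The norm of~$s+t\gamma$ is a bilinear expression in~$(s,t)$ and its Frobenius image~$(s^2,t^2)$. A cube in the graph of this norm leads to a linearized system whose matrix is formed by the coefficients of a minimal polynomial. Irreducibility makes the matrix invertible, which forces~$s$ and~$t$ into~$\field_2$ and leaves no room for a third dimension. This gives the exponent~$2/3$. To reach~$3/4$, we show that in characteristic~$2$ every cube in the graph of the full norm lies over such a plane.

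The use of field norms to exclude configurations goes back to Koll\'{a}r, R\'{o}nyai, and Szab\'{o}~\cite{KRS}. The appearance of Moore determinants as higher derivatives is familiar from Carlet's work on sum-free functions~\cite{Carlet}. A binary Sidon space was recently used by Livinsky~\cite{Livinsky} to obtain a single dense $K_{3,5}$-free graph.

Section~\ref{section:preliminaries} collects some facts on derivatives. Section~\ref{section:plane} contains the planar construction and the key lemma, and Theorem~\ref{theorem:main} is proved in Section~\ref{section:norm}. Applications are given in Section~\ref{section:applications}, where we also explain why the result does not carry over to the box problem for hypergraphs.

\section{Preliminaries}\label{section:preliminaries}

Throughout, $q=2^k$ for a positive integer~$k$. The terms ``flat,'' ``cube,'' ``affine,'' and ``additive'' refer to the structure over~$\field_2$, unless another field is specified. The norm from~$\field_{q^3}$ to~$\field_q$ is
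\[
\Norm(x)\triangleq x\cdot x^q\cdot x^{q^2},
\]
and it vanishes only at~$x=0$.

Let~$X$ and~$Y$ be vector spaces over~$\field_2$. The \emph{graph} of a function $f:X\to Y$ is the set $\{(x,f(x))\,:\,x\in X\}$, and its \emph{derivative} in the direction~$u\in X$ is $D_uf(x)\triangleq f(x+u)+f(x)$. If~$f$ is affine on a flat~$x+U$, then
\begin{equation}\label{equation:vanish}
D_uD_vf(x)=0\quad\textrm{and}\quad D_uD_vD_wf(x)=0\qquad\textrm{for all }u,v,w\in U.
\end{equation}

\begin{lemma}\label{lemma:graph}
A cube in~$X\times Y$ that contains at least five points of the graph of~$f$ is the graph of an affine function on a cube in~$X$. In particular, the graph of~$f$ is cube-free if and only if~$f$ is affine on no cube in~$X$.
\end{lemma}

\begin{proof}
Suppose that the projection to~$X$ is not injective on the given cube. Then the projection has at most four values on it, and so the cube contains at most four points of the graph of~$f$. Thus, the projection is an affine bijection onto a cube in~$X$, and its inverse is affine as well. This proves the first claim. The second follows from the first, since the graph of an affine function on a cube is a cube.
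\end{proof}

\begin{lemma}\label{lemma:third}
Let $\ell_0,\ell_1,\ell_2$ be additive maps from~$X$ to a field of characteristic~$2$. Then, for all $x,u,v,w\in X$,
\[
D_uD_vD_w(\ell_0\ell_1\ell_2)(x)=
\det\begin{pmatrix}
\ell_0(u)&\ell_1(u)&\ell_2(u)\\
\ell_0(v)&\ell_1(v)&\ell_2(v)\\
\ell_0(w)&\ell_1(w)&\ell_2(w)
\end{pmatrix}.
\]
The third derivatives of a product of at most two additive maps are all zero.
\end{lemma}

\begin{proof}
The derivative is the sum of the values of the product at the points $x+\epsilon_1u+\epsilon_2v+\epsilon_3w$, over all $\epsilon\in\field_2^3$. By additivity, each value expands into terms $\ell_0(y_0)\ell_1(y_1)\ell_2(y_2)$, in which every~$y_i$ is one of the symbols $x,u,v,w$. A term that involves exactly~$j$ of the symbols $u,v,w$ arises from~$2^{3-j}$ vectors~$\epsilon$, and therefore it cancels unless~$j=3$. The six remaining terms form the permanent of the displayed matrix, which equals its determinant in characteristic~$2$. For a product of at most two maps we always have~$j\le2$, and no term remains.
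\end{proof}

\begin{lemma}[{\cite[Lemma~3.51]{FiniteFields}}]\label{lemma:Moore}
For $u,v,w\in\field_{q^3}$, the Moore determinant
\[
\det\begin{pmatrix}
u&u^q&u^{q^2}\\
v&v^q&v^{q^2}\\
w&w^q&w^{q^2}
\end{pmatrix}
\]
is zero if and only if $u$, $v$, and~$w$ are linearly dependent over~$\field_q$.
\end{lemma}

The classical binary Sidon sets illustrate the one-variable case of our argument.

\begin{example}[{\cite{Lindstrom}}]\label{example:Sidon}
For $f(s)=s^3$ on~$\field_q$ we have $D_uD_vf(s)=uv^2+u^2v$. If~$u\ne0$, this vanishes only when $(v/u)^2=v/u$, i.e., when $v\in u\field_2$. Hence, the graph of~$f$ contains no $2$-flat. The same expression is the coefficient of~$\gamma$ in the product $(u+u^2\gamma)(v+v^2\gamma)$, which underlies the binary Sidon spaces of~\cite{RRT}.\qed
\end{example}

\section{Construction over a Plane}\label{section:plane}

We first treat functions of two variables over~$\field_q$. Lower-order terms must be allowed, since they arise when the norm is restricted to an affine plane in Section~\ref{section:norm}.

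\begin{definition}\label{definition:anisotropic}
A polynomial $f\in\field_q[s,t]$ of degree~$3$ is called \emph{anisotropic} if its homogeneous part of degree~$3$ vanishes at no nonzero point of~$\field_q^2$.
\end{definition}

An invertible $\field_q$-affine substitution acts on the cubic part of~$f$ through its linear part, and hence it preserves anisotropy. The next lemma plays the role that the invertibility of $x\mapsto x-cx^q$ plays in~\cite{RRT}.

\begin{lemma}\label{lemma:invertible}
If the cubic part $a_0s^3+a_1s^2t+a_2st^2+a_3t^3$ belongs to an anisotropic polynomial, then $a_0\ne0$ and $a_0a_3+a_1a_2\ne0$.
\end{lemma}

\begin{proof}
The value of the cubic part at~$(1,0)$ is~$a_0$, so~$a_0\ne0$. If $a_0a_3=a_1a_2$, then
\[
a_0\cdot(a_0s^3+a_1s^2t+a_2st^2+a_3t^3)=(a_0s+a_1t)(a_0s^2+a_2t^2),
\]
and the right-hand side vanishes at the nonzero point~$(a_1,a_0)$, a contradiction.
\end{proof}

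\begin{lemma}\label{lemma:key}
An anisotropic polynomial $f\in\field_q[s,t]$ is affine on no cube in~$\field_q^2$.
\end{lemma}

\begin{proof}
Suppose that~$f$ is affine on a flat~$z+U$, where $U\ne\{0\}$; we show that $\dim_{\field_2}U\le2$. Write $e_1=(1,0)$ and $e_2=(0,1)$. After an invertible $\field_q$-affine substitution, we may assume that~$z=0$, that $e_1\in U$, and that either $U\subseteq\field_q\times\{0\}$ or $e_2\in U$.

In these coordinates, let $a_0,\ldots,a_3$ be the coefficients of the cubic part of~$f$, as in Lemma~\ref{lemma:invertible}, and let~$\kappa$ be the coefficient of~$st$. The remaining monomials $s^2,t^2,s,t,1$ are affine and do not contribute to second derivatives. Thus, for $w=(s,t)$,
\begin{align}
D_{e_1}D_wf(0)&=a_0(s^2+s)+a_2t^2+(a_1+\kappa)t,\label{equation:first}\\
D_{e_2}D_wf(0)&=a_1s^2+(a_2+\kappa)s+a_3(t^2+t).\label{equation:second}
\end{align}

Assume first that $U\subseteq\field_q\times\{0\}$. By~\eqref{equation:vanish} and~\eqref{equation:first}, every $(s,0)\in U$ satisfies $a_0(s^2+s)=0$. Since~$a_0\ne0$, we get $s\in\field_2$, and so $\dim_{\field_2}U=1$.

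Assume next that $e_2\in U$. By~\eqref{equation:vanish}, both~\eqref{equation:first} and~\eqref{equation:second} vanish for every~$w\in U$. Taking $w=e_2$ in~\eqref{equation:first} gives $\kappa=a_1+a_2$. With this value of~$\kappa$, the two equations become
\begin{equation}\label{equation:system}
\begin{pmatrix}a_0&a_2\\a_1&a_3\end{pmatrix}
\begin{pmatrix}s^2+s\\t^2+t\end{pmatrix}
=\begin{pmatrix}0\\0\end{pmatrix}.
\end{equation}
The matrix is invertible by Lemma~\ref{lemma:invertible}. Hence, $s^2=s$ and $t^2=t$ for every $(s,t)\in U$, which means that $U=\field_2^2$.
\end{proof}

\begin{construction}\label{construction:plane}
For an integer~$n\ge3$, let $k=\ceil{n/3}$ and let $\gamma\in\field_{q^3}$ be a root of an irreducible polynomial $x^3+b_2x^2+b_1x+b_0$ over~$\field_q$. Let~$X$ be an $\field_2$-subspace of~$\field_q^2$ of dimension~$n-k$, and let
\[
\Plane\triangleq\bigl\{\bigl((s,t),\Norm(s+t\gamma)\bigr)\,:\,(s,t)\in X\bigr\}\subseteq X\times\field_q\cong\field_2^n .
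\]
\end{construction}

This set is smaller than the one promised in Theorem~\ref{theorem:main}, but it satisfies a stronger condition.

\begin{theorem}\label{theorem:plane}
The set~$\Plane$ from Construction~\ref{construction:plane} has size~$2^{\floor{2n/3}}$, and it meets every cube in at most six points.
\end{theorem}

\begin{proof}
The size is $2^{n-k}=2^{\floor{2n/3}}$. Since~$1$ and~$\gamma$ are linearly independent over~$\field_q$, the polynomial
\[
f(s,t)\triangleq\Norm(s+t\gamma)=s^3+b_2s^2t+b_1st^2+b_0t^3
\]
is anisotropic. Suppose that some cube contains seven points of~$\Plane$. By Lemma~\ref{lemma:graph}, there are a cube $L\subseteq X$ and an affine function~$g$ on~$L$ that agrees with~$f$ at seven points. Each monomial of~$f$ is the product of one of the additive maps~$s^2,t^2$ with one of the additive maps~$s,t$. By Lemma~\ref{lemma:third}, the values of~$f$ on~$L$ therefore sum to zero, and the same holds for~$g$. Thus,~$f$ and~$g$ agree at the eighth point too, contradicting Lemma~\ref{lemma:key}.
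\end{proof}

\section{Construction of Order-Optimal Cube-Free Sets}\label{section:norm}

We now replace the plane $\{s+t\gamma\,:\,s,t\in\field_q\}$ by the entire field~$\field_{q^3}$. This multiplies the sizes of both the set and the ambient space by~$q$, and yet no cube is created.

\begin{construction}\label{construction:norm}
For a positive integer~$n$, let $k=\ceil{n/4}$ and let~$X$ be an $\field_2$-subspace of~$\field_{q^3}$ of dimension~$n-k$. For $c\in\field_q$, let
\[
\Set_c\triangleq\{(x,\Norm(x)+c)\,:\,x\in X\}\subseteq X\times\field_q\cong\field_2^n .
\]
\end{construction}

\begin{theorem}\label{theorem:norm}
The function $\Norm:\field_{q^3}\to\field_q$ is affine on no cube. Consequently, each set~$\Set_c$ from Construction~\ref{construction:norm} is cube-free.
\end{theorem}

\begin{proof}
Suppose that~$\Norm$ is affine on a cube~$x+U$, and let $u,v,w$ be a basis of~$U$ over~$\field_2$. The norm is the product of the three additive maps $y\mapsto y^{q^i}$, $i=0,1,2$. Hence, by Lemma~\ref{lemma:third}, the derivative $D_uD_vD_w\Norm(x)$ is the Moore determinant of $u,v,w$. It is zero by~\eqref{equation:vanish}, and Lemma~\ref{lemma:Moore} implies that~$U$ is contained in a two-dimensional $\field_q$-subspace of~$\field_{q^3}$. Write a basis of this subspace as $\alpha,\alpha\gamma$, where $\alpha\ne0$ and $\gamma\notin\field_q$, and consider the polynomial
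\[
f(s,t)\triangleq\prod_{i=0}^{2}\left(x^{q^i}+s\,\alpha^{q^i}+t\,(\alpha\gamma)^{q^i}\right).
\]
Raising the coefficients to the $q$th power permutes the three factors, and so $f\in\field_q[s,t]$. For $s,t\in\field_q$ we have
\[
f(s,t)=\Norm\bigl(x+\alpha(s+t\gamma)\bigr),
\]
and the cubic part of~$f$ takes the value $\Norm(\alpha)\cdot\Norm(s+t\gamma)$. The latter is nonzero for $(s,t)\ne(0,0)$; thus,~$f$ is anisotropic. On the other hand, the preimage of~$x+U$ under the injective affine map $(s,t)\mapsto x+\alpha(s+t\gamma)$ is a cube in~$\field_q^2$ on which~$f$ is affine. This contradicts Lemma~\ref{lemma:key}.

The second claim follows from Lemma~\ref{lemma:graph}, as~$\Set_c$ is the graph of the restriction of~$\Norm+c$ to~$X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The $q=2^{\ceil{n/4}}$ sets~$\Set_c$ partition~$X\times\field_q$. Each has size $2^{n-k}=2^{\floor{3n/4}}$ and is cube-free by Theorem~\ref{theorem:norm}. The upper bound is Proposition~\ref{proposition:upper}.
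\end{proof}

\begin{remark}\label{remark:constant}
When $4\,|\,n$, the two bounds in Theorem~\ref{theorem:main} differ by a factor of $\sqrt{2}+o(1)$. This is the same factor that separates the Sidon sets of Example~\ref{example:Sidon} from the counting bound for Sidon sets, and we do not determine the best constant.\qed
\end{remark}

\section{Applications}\label{section:applications}

\subsection{Colorings and Boolean functions}

Let~$R(c)$ be the smallest~$n$ such that every coloring of~$\field_2^n$ with~$c$ colors contains a monochromatic cube. Let~$m(n)$ be the smallest~$m$ for which some function $\field_2^n\to\field_2^m$ is affine on no cube; such functions generalize the almost perfect nonlinear functions, which are affine on no $2$-flat (see~\cite{Carlet}). The converse bounds for both quantities rest on the following lemma.

\begin{lemma}\label{lemma:numeric}
For every integer~$k\ge0$ we have $C(4k{+}3)<2^{3k+3}$.
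\end{lemma}

\begin{proof}
Otherwise, the left-hand side in Proposition~\ref{proposition:upper} would be at least $2^{6k+6}-2^{3k+3}\ge56\cdot2^{6k}$. However, for $n=4k+3$ the right-hand side equals $32\sqrt{2}\cdot2^{6k}+8\cdot2^{4k}$, which is less than $54\cdot2^{6k}$.
\end{proof}

\begin{corollary}\label{corollary:Ramsey}
For every positive integer~$k$,
\[
4k+1\le R(2^k)\le4k+3 .
\]
Hence, $R(c)=4\log_2c+O(1)$.
\end{corollary}

\begin{proof}
Theorem~\ref{theorem:main} with $n=4k$ gives the lower bound. In any coloring of~$\field_2^{4k+3}$ with~$2^k$ colors, some color class has at least~$2^{3k+3}$ elements, and it contains a cube by Lemma~\ref{lemma:numeric}. The last claim follows since~$R$ is nondecreasing.
\end{proof}

\begin{corollary}\label{corollary:functions}
For every~$n\ge3$,
\[
\floor{n/3}\le m(n)\le\ceil{n/3}.
\]
In particular, the norm has the fewest possible outputs: $m(3k)=k$.
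\end{corollary}

\begin{proof}
For the upper bound, take $k=\ceil{n/3}$ and restrict the function in Theorem~\ref{theorem:norm} to an $n$-dimensional subspace. If $m<\floor{n/3}$ then $n\ge3m+3$. Restricting a function with~$m$ outputs to a subspace of dimension~$3m+3$, we obtain a graph of size~$2^{3m+3}$ in~$\field_2^{4m+3}$. By Lemma~\ref{lemma:numeric} this graph contains a cube, and by Lemma~\ref{lemma:graph} the function is affine on a cube.
\end{proof}

\subsection{Binary matroids and evasive sets}

A simple binary matroid of rank at most~$n$ is represented by a subset of $\field_2^n\setminus\{0\}$, and its restrictions that are isomorphic to the affine geometry $\mathrm{AG}(3,2)$ are exactly the cubes in that subset. Applying Theorem~\ref{theorem:main} with a class that does not contain~$0$, we find that the case~$d=3$ of the bound in~\cite{BoninQin} has the correct order.

\begin{corollary}\label{corollary:matroids}
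The largest size of a simple binary matroid of rank at most~$n$ with no $\mathrm{AG}(3,2)$ restriction is $\Theta(2^{3n/4})$.
\end{corollary}

More generally, let~$C_j(n)$ be the largest size of a subset of~$\field_2^n$ that meets every cube in at most~$j$ points. Any five points of a cube include a $2$-flat, and any three pairs with a common sum lie in a cube. Hence,~$C_4(n)$ and~$C_5(n)$ are both $\Theta(2^{n/2})$. Theorem~\ref{theorem:main} gives $C_7(n)=\Theta(2^{3n/4})$. In the intermediate case, Theorem~\ref{theorem:plane} gives $C_6(n)\ge2^{\floor{2n/3}}$, whereas random deletion gives only the exponent~$1/2$. We do not know the order of~$C_6(n)$.

\begin{remark}\label{remark:box}
Let $4\,|\,n$ and $\nu=2^n$, and consider the hypergraph on three copies of~$\field_2^n$ whose edges are the triples $(x,y,z)$ with $x+y+z\in\Set_0$. It has~$\nu^{11/4}$ edges, and by Theorem~\ref{theorem:norm} it contains no box $\{x,x'\}\times\{y,y'\}\times\{z,z'\}$ in which $x+x'$, $y+y'$, and~$z+z'$ are linearly independent. Boxes with dependent differences do occur: any two points $p$ and~$p+u$ of~$\Set_0$ yield the box $\{0,u\}\times\{0,u\}\times\{p,p+u\}$. Thus, Theorem~\ref{theorem:main} does not settle the box problem for hypergraphs. It also does not determine the order of the largest sets with no $d$-flat for~$d\ge4$, although for~$d=4$ it improves on the exponent~$11/15$ given by random deletion.\qed
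\end{remark}

\appendix[Proof of Proposition~\ref{proposition:upper}]

Let $\Set\subseteq\field_2^n$ be cube-free. For a nonzero $u\in\field_2^n$, let~$\Set^{(u)}$ be the set of pairs $\{x,x+u\}$ that are contained in~$\Set$, regarded as a subset of the quotient space $\field_2^n/\{0,u\}$, and let $m_u\triangleq|\Set^{(u)}|$. The preimage of a $2$-flat in~$\Set^{(u)}$ would be a cube in~$\Set$. Therefore, the sums of two distinct elements of~$\Set^{(u)}$ are all different and nonzero, which implies that
\[
\binom{m_u}{2}\le2^{n-1}-1 .
\]
It follows that $(m_u-1/2)^2<2^n$, i.e., $m_u<2^{n/2}+1/2$. Every pair of distinct elements of~$\Set$ is counted by exactly one~$m_u$, and so
\[
|\Set|\bigl(|\Set|-1\bigr)=2\sum_{u\ne0}m_u<(2^n-1)(2^{n/2+1}+1)<2^{3n/2+1}+2^n ,
\]
as claimed.\qed

\end{document}
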